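# Inverting quasi-isomorphisms of strongly homotopy operads by an eigenspace decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Laan's main theorem on strongly homotopy operads says that every quasi-isomorphism between them has a quasi-inverse. We prove it in under a page of linear algebra. The bar construction carries a coderivation whose eigenvalues are non-negative integers. Projection onto its generalized kernel is automatically a morphism, and a quasi-isomorphism induces an isomorphism between the images of these projections. We also prove the other two main results of van der Laan's paper. An appendix proves that the coloured operad of non-symmetric pseudo-operads is Koszul and self-dual.

## 1. Results and previous work

We work over a field $k$ of characteristic zero, as in [vdL]. There are no finiteness, boundedness or connectivity assumptions. We write "s.h." for "strongly homotopy" and $P\rightsquigarrow Q$ for an s.h. morphism.

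**Theorem A.** *Let $\Phi:P\rightsquigarrow Q$ be a quasi-isomorphism of s.h. operads, with linear part $f$.*

1. *$\Phi$ has a quasi-inverse: a morphism $\Psi:Q\rightsquigarrow P$ whose linear part induces $H^*(f)^{-1}$.*
2. *Any map of dg collections inducing $H^*(f)^{-1}$ is the linear part of such a morphism.*

*Moreover, two augmented operads are joined by a zigzag of quasi-isomorphisms if and only if there is an s.h. quasi-isomorphism from one to the other.*

This is the first main result of [vdL] (Theorem 4.10 and Corollary 4.11 there). Part 2 is the sharper form that Markl [Ma] established for homotopy algebras. The other two main results of [vdL] (Theorem 5.2 with Proposition 5.5, and Theorem 5.7) are as follows.

**Theorem B.** *Let $i:V\to W$ and $r:W\to V$ be chain maps, and let $d\theta+\theta d=1-ir$. There is an explicit morphism $\mathrm{End}_W\rightsquigarrow \mathrm{End}_V$ with linear part $a\mapsto r\,a\,i^{\otimes n}$. It is strictly unital if $ri=1$, $\theta i=0$, $r\theta=0$ and $\theta^2=0$. It is a quasi-isomorphism if $i$ and $r$ are, and in that case homotopy algebra structures transfer in both directions between $V$ and $W$.*

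**Theorem C.** *The rational singular chains on the configuration spaces of the open unit disk form an s.h. operad quasi-isomorphic to the chains on the little disks operad.*

### Known proofs of the inversion theorem

Van der Laan uses coloured Koszul duality and a coloured extension of Markl's homotopy invariance theorem [Ma] to obtain a non-equivariant quasi-inverse. He then averages its components. This last step needs further justification, because the morphism equations are not linear.

The standard modern proof follows Kontsevich's argument for $L_\infty$-algebras [Ko]; see [Ka, Theorem 5.17], [LV, Theorem 10.4.4] and [HLV, Theorem 4.18]. Its most economical form has four steps:

1. Transfer the structure to cohomology.
2. Extend the inclusion of cohomology to an s.h. morphism.
3. Extend the projection onto cohomology to an s.h. morphism.
4. Invert the resulting morphism between the two cohomologies.

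The work lies in steps 1–3. They are carried out by inductive obstruction arguments, by sums over trees, or by the perturbation lemma. Petersen [Pe] gives a short inductive proof of transfer. With the perturbation lemma and symmetric group actions, the hard part is to show that the perturbed maps respect the coalgebra structure. Berglund [Be] introduced pseudo-derivations for this purpose.

The closest precedent for our method is the work of Cattaneo and Mnev [CM] on finite-dimensional real BV theories. They consider the commutator $L$ of the differential with a contraction extended as a derivation. Using a perturbation series, they identify $\lim_{T\to\infty}e^{-TL}$ with the projector given by the perturbation lemma. In the classical limit they obtain the $L_\infty$ transfer maps as limits of a flow, and they credit Getzler with finding these formulas independently. We use the cooperadic version of the same operator and projector.

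### What is new

The contribution is the proof of Theorem A(1) in Section 3. It replaces steps 1–3 by a single lemma, in which the projector is defined by primary decomposition. The projector commutes with the differential because it is locally a polynomial in $L$. It respects the cooperad structure because two non-negative integers with sum zero are both zero.

We then perform step 4 directly on the images of the projectors, without needing to know that they are cofree. The proof therefore needs no transferred operations, obstruction cocycles, tree formulas, perturbation series, limits or Koszul duality. Every map in it is equivariant by construction.

Section 4 completes Theorem A, and Section 5 derives Theorem C from the same lemma. Section 6 and the appendix streamline known arguments, credited there, and are included for completeness.

## 2. Definitions

Differentials have degree $+1$, the suspension $s$ has degree $-1$, and the Koszul sign rule is in force. A *collection* is a sequence of graded $S_n$-modules $X(n)$. Maps of collections are equivariant.

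Let $T(X)=\bigoplus_{w\ge1}T_w(X)$ be the cofree conilpotent cooperad without counit on $X$. It consists of rooted trees with vertices labelled by $X$, and the *weight* $w$ is the number of vertices. Its structure maps
$$\Delta:T(X)(m+n-1)\to T(X)(m)\otimes T(X)(n)$$
cut an edge. "Edge" always means internal edge. A cooperad morphism $\Phi$ satisfies $\Delta\Phi=(\Phi\otimes\Phi)\Delta$ for each such $\Delta$, and a coderivation $L$ satisfies $\Delta L=(L\otimes1+1\otimes L)\Delta$. The graded commutator of two coderivations is a coderivation.

A degree zero map $f:X\to Y$ gives a morphism $T(f)$, which applies $f$ to all labels. A map $u:X\to X$ gives a coderivation $\hat u$, which applies $u$ to one label at a time and sums the results. We have $[\hat u,\hat v]=\widehat{[u,v]}$.

An *s.h. operad* is a collection $P$ with a coderivation $D$ of degree $1$ on $T(sP)$ such that $D^2=0$. We write $BP=(T(sP),D)$. A *morphism* $P\rightsquigarrow Q$ is a morphism of dg cooperads $\Phi:BP\to BQ$. By cofreeness, $D$ and $\Phi$ are determined by their projections to weight one. These are the equivariant families $\circ_t$ and $\varphi_t$ of [vdL, §4].

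The restriction of $D$ to weight one is a differential $d$ on $sP$. The restriction $f$ of $\Phi$ is its *linear part*, and $\Phi$ is a *quasi-isomorphism* if $f$ is. We use the same letter for a map of collections and its suspension. A dg pseudo-operad (an operad without unit) is an s.h. operad through its bar construction. An augmented operad is identified with its augmentation ideal.

Filter $T(X)$ by $F_w=\bigoplus_{v\le w}T_v(X)$. For a filtered map $A$, write $\operatorname{gr}A$ for the associated graded map. The nonlinear components of $D$ and $\Phi$ merge vertices, so
$$\operatorname{gr}D=\hat d,\qquad \operatorname{gr}\Phi=T(f).\tag{1}$$

## 3. Proof of the inversion theorem

Let $P$ be an s.h. operad. Since each $kS_n$ is semisimple, there is a splitting of collections
$$sP=R\oplus K\oplus dK,\qquad \ker d=R\oplus dK.\tag{2}$$
Thus $R\cong H^*(sP)$. Let $\pi$ be the projection onto $R$. Let $h$ be inverse to $d:K\to dK$ on $dK$, and zero on $R\oplus K$. Then $dh+hd=1-\pi$.

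**Lemma 1.** *There is a morphism of dg cooperads $E:BP\to BP$ with $E^2=E$ and $\operatorname{gr}E=T(\pi)$.*

*Proof.* Put
$$L=D\hat h+\hat hD.$$
This is a filtered coderivation of degree zero. It commutes with $D$ because $D^2=0$. By (1),
$$\operatorname{gr}L=\widehat{1-\pi}.$$
So $\operatorname{gr}L$ multiplies a tree by $j$ if $j$ of its labels lie in $\ker\pi$ and the others lie in $R$.

It follows that $L(L-1)\cdots(L-w)$ maps $F_v$ into $F_{v-1}$ for all $v\le w$, and so is nilpotent on $F_w$. Primary decomposition gives
$$BP=C_0\oplus C_1\oplus C_2\oplus\cdots,$$
where $C_j$ is the generalized eigenspace of $L$ for the eigenvalue $j$. Let $E$ be the projection onto $C_0$.

On $F_w$ we have $E=p(L)$ for a polynomial $p$ with $p(0)=1$ and $p(1)=\dots=p(w)=0$. Hence $E$ is equivariant, is filtered and commutes with $D$. In weight $w$ it satisfies $\operatorname{gr}E=p(\operatorname{gr}L)=T(\pi)$.

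Each $\Delta$ intertwines $L$ with $L\otimes1+1\otimes L$, which has generalized eigenvalue $a+b$ on $C_a\otimes C_b$. Therefore
$$\Delta(C_j)\subseteq\bigoplus_{a+b=j}C_a\otimes C_b .$$
In characteristic zero, $a+b=0$ holds only for $a=b=0$. So $E\otimes E$ is the identity on $\Delta(C_0)$ and vanishes on $\Delta(C_j)$ for $j>0$. That is, $\Delta E=(E\otimes E)\Delta$. ∎

**Proof of Theorem A(1).** Choose $R,\pi,E$ for $P$ and $R',\pi',E'$ for $Q$. The images $M=E(BP)$ and $M'=E'(BQ)$ are dg subcooperads. Since $E$ is a filtered idempotent, $M\cap F_w=E(F_w)$. Hence $\operatorname{gr}M=\operatorname{im}T(\pi)=T(R)$, and likewise $\operatorname{gr}M'=T(R')$.

Consider the morphism of dg cooperads
$$U=E'\Phi|_M:M\to M'.$$
By (1), $\operatorname{gr}U=T(\pi'f|_R)$. The map $\pi'f|_R:R\to R'$ is the map induced by $f$ on cohomology, so $\operatorname{gr}U$ is bijective. The filtrations are exhaustive and $F_0=0$, so $U$ is a filtered isomorphism. Then
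$$\Psi:\ BQ\xrightarrow{\ E'\ }M'\xrightarrow{\ U^{-1}\ }M\subseteq BP$$
is a morphism of dg cooperads. Its linear part is $(\pi'f|_R)^{-1}\pi'$, which induces $H^*(f)^{-1}$. ∎

**Remarks.** (a) The construction gives the exact identities
$$\Psi\Phi E=E,\qquad E'\Phi\Psi=E'.$$
A functor that inverts quasi-isomorphisms sends $E$ and $E'$ to invertible idempotents, hence to identities. It therefore sends $\Phi$ and $\Psi$ to mutually inverse maps.

(b) Let $G$ be zero on $C_0$ and inverse to $L$ on the other $C_j$. Then $G$ commutes with $D$, so $1-E=[D,\hat hG]$, and similarly for $E'$. By the identities in (a), $\Phi$ and $\Psi$ are chain homotopy inverses on the whole bar constructions.

(c) The proof applies word for word to coloured s.h. operads, to non-symmetric ones, and to $A_\infty$- and $L_\infty$-algebras.

## 4. The rest of Theorem A

The product of two s.h. operads is the direct sum of their collections, with componentwise operations. By cofreeness, a morphism into the product is a pair of morphisms into the factors.

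**Lemma 2.** *If $g$ is the linear part of a morphism $\Psi:Q\rightsquigarrow P$, then every map chain homotopic to $g$ is also the linear part of a morphism.*

*Proof.* Let $u:sQ\to sP$ have degree $-1$, and put $v=du+ud$. Extend $u$ and $v$ by zero to endomorphisms of $sQ\oplus sP$, so that $v^2=0$.

On $B(Q\times P)$, the coderivation $J=[D,\hat u]$ commutes with $D$. Its associated graded map is $\hat v$, which is nilpotent in each weight. So $J$ is locally nilpotent, and $\exp J$ is an automorphism of dg cooperads with linear part $1+v$. The morphism
$$\mathrm{pr}_P\circ\exp J\circ(\mathrm{id},\Psi)$$
has linear part $g+v$. ∎

**Proof of Theorem A(2).** Any chain map $g:sQ\to sP$ is homotopic to $\pi g\pi'$, which depends only on $H^*(g)$. If $H^*(g)=H^*(f)^{-1}$, then $g$ is therefore homotopic to the linear part of $\Psi$. Apply Lemma 2. ∎

**Proof of the statement on zigzags.** Given a zigzag, reverse its backward arrows by part 1 and compose.

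For the converse we use the classical bar–cobar resolution [GK, LV], and recall why it is a resolution. For a dg pseudo-operad $P$, the cobar construction $\Omega BP$ is the free pseudo-operad on $s^{-1}BP$. It consists of $P$-labelled trees in which each edge is marked cut or uncut. Its differential acts on a label, cuts an uncut edge, or contracts an uncut edge.

Filter by the number of vertices. In the associated graded complex the contraction term disappears. The summand of a given tree becomes, up to shift, the tensor product of its label complexes with one acyclic complex $k\xrightarrow{\cong}k$ for each edge. It is acyclic if the tree has an edge, and stays so on taking coinvariants under the finite automorphism group of the tree.

Thus the inclusion $\eta:P\to\Omega BP$ of one-vertex trees is a quasi-isomorphism of dg collections. The counit $\varepsilon_P:\Omega BP\to P$ satisfies $\varepsilon_P\eta=1$. For a quasi-isomorphism $\Phi:P\rightsquigarrow Q$ we also have $\varepsilon_Q\,\Omega(\Phi)\,\eta=f$. So both pseudo-operad maps in
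$$P\xleftarrow{\ \varepsilon_P\ }\Omega BP\xrightarrow{\ \varepsilon_Q\Omega(\Phi)\ }Q$$
are quasi-isomorphisms. Adjoining units gives the required zigzag. ∎

## 5. Transfer and configuration spaces

Homotopy transfer, which is the input to the standard proof, is here a consequence of Lemma 1.

**Corollary 3.** *Let $P$ be an s.h. operad and $f:P\to Y$ a quasi-isomorphism of dg collections. Then $Y$ has an s.h. operad structure, with its given differential, such that $f$ is the linear part of a morphism $P\rightsquigarrow Y$.*

*Proof.* The morphism of graded cooperads $T(\pi)|_M:M\to T(R)$ has the identity as its associated graded map. It is therefore an isomorphism. Transport the differential of $M$ along it. This makes $s^{-1}R$ an s.h. operad with $d=0$, and $T(\pi)E$ a morphism $P\rightsquigarrow s^{-1}R$ with linear part $\pi$.

The map $f$ identifies $R$ with a complement to the boundaries in the cycles of $sY$. As in (2), we can write $sY=f(R)\oplus Z$ with $Z$ an acyclic dg subcollection. Put the differential $\hat d$ on $T(Z)$, and give $Y\cong s^{-1}R\times s^{-1}Z$ the product structure.

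The pair $(T(\pi)E,0)$ is then a morphism $P\rightsquigarrow Y$. Its linear part $f\pi$ is homotopic to $f$, so Lemma 2 finishes the proof. ∎

**Proof of Theorem C.** Let $\mathcal D_2$ be the little disks operad. Let $c:\mathcal D_2(n)\to\mathrm{Conf}(n)$ be the equivariant map that records the centres of the disks. It has a continuous section, which gives every disk the radius
$$\tfrac13\min\big(\{|x_a-x_b|:a\ne b\}\cup\{1-|x_a|\}\big).$$
For fixed centres the admissible radii form a convex set. Linear interpolation of radii therefore shows that $c$ is a homotopy equivalence.

The chains $S_*(\mathcal D_2;\mathbb Q)$ form a dg operad through the shuffle map. Forget its unit and apply Corollary 3 to $S_*(c)$. This gives an s.h. operad structure on $S_*(\mathrm{Conf};\mathbb Q)$ and a quasi-isomorphism extending $S_*(c)$. Theorem A(2) gives one in the other direction, extending the section. ∎

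## 6. Endomorphism operads

We follow van der Laan's edge-by-edge argument, arranged so that the edge labels have degree zero.

**Proof of Theorem B.** For a dg pseudo-operad, the only nonlinear component of $D$ is
$$b(sa\otimes sa')=(-1)^{|a|}s(a\circ_ja'),$$
defined on two-vertex trees. Write $\partial$ for the differential on spaces of linear maps. An equivariant degree zero family $(\varphi_t)$ defines an s.h. morphism between dg pseudo-operads exactly when
$$\partial\varphi_t=\sum_{e}\big(\varphi_{t/e}\,b_e-b\,(\varphi_{t_e}\otimes\varphi_{t^e})\big).\tag{3}$$
Here $e$ runs over the edges of $t$, the map $b_e$ applies $b$ along $e$, and $t_e,t^e$ are the parts of $t$ below and above $e$. Equation (3) is the projection of $D\Phi=\Phi D$ to weight one.

Identify $s\mathrm{End}_W(n)$ with $\mathrm{Hom}(W^{\otimes n},sW)$. Let $\sigma=s^{-1}$, so that $\partial\sigma=0$, and put $\bar r=sr\sigma$. Label the vertices of $t$ by $s\mathrm{End}_W$ and its edges by $\mathrm{Hom}(sW,W)$. Put $i$ on each leaf and $\bar r$ on the root. Composition along $t$ is a chain map from the tensor product of the label spaces, with edge labels written first, to $s\mathrm{End}_V$.

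Define $\varphi_t$ by labelling every edge with
$$\kappa=-\theta\sigma.$$
This map has degree zero, so no ordering of the edges is involved and the family is equivariant. Also
$$\partial\kappa=(ir-1)\sigma=i\sigma\bar r-\sigma .$$
By the Leibniz rule, $\partial\varphi_t$ is the sum over $e$ of the composites with $\partial\kappa$ on $e$ and $\kappa$ on the other edges.

Joining $sa$ and $sa'$ by an edge labelled $\sigma$ gives $(-1)^{|a|-1}s(a\circ_ja')=-b(sa\otimes sa')$. So the label $-\sigma$ contributes $\varphi_{t/e}b_e$, and the label $i\sigma\bar r$ contributes $-b(\varphi_{t_e}\otimes\varphi_{t^e})$. This proves (3).

Strict unitality means that the linear part preserves the identity, and that the other $\varphi_t$ vanish whenever a vertex is labelled by the identity. The first condition is $ri=1$. In a tree with at least two vertices, an identity label produces a factor $\theta i$, $r\theta$ or $\theta^2$, which gives the second.

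Finally, suppose that $i$ and $r$ are quasi-isomorphisms. Over a field they are homotopy equivalences, and hence so is $a\mapsto r\,a\,i^{\otimes n}$. On cohomology this map is conjugation by $H^*(r)=H^*(i)^{-1}$. A homotopy $Q$-algebra structure on $W$ is a morphism $Q\rightsquigarrow\mathrm{End}_W$. Composing with $\varphi$ transfers it to $V$, and composing with a quasi-inverse of $\varphi$ transfers structures from $V$ to $W$. In both cases $H^*(r)$ and $H^*(i)$ preserve the induced operations. ∎

## Appendix. The operad of pseudo-operads is Koszul and self-dual

Nothing above uses coloured Koszul duality, whose general formalism [vdL] deduces from [GK]. Here we give a direct proof of the specific result that motivates the definition of s.h. operads [vdL, Proposition 4.2 and Theorem 4.3]. Nested trees are used in this context in [Wa, LA]. That nested complexes are spheres is well known [Ze], and we include the short proof.

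Let $\mathcal O=\mathrm{PsOpd}$ be the $\mathbb N$-coloured operad spanned by planar rooted trees with numbered vertices. Composition substitutes a tree for a vertex of matching valence.

**Theorem D.** *$\mathcal O$ is quadratic, Koszul and isomorphic to its Koszul dual.*

*Quadratic.* Regard an edge as a two-vertex tree. Each three-vertex tree $t$, with edges $e,e'$, gives a relation
$$(t/e)\circ e=(t/e')\circ e'.\tag{4}$$
These are the associativity axioms of a non-symmetric pseudo-operad.

Every expression of a tree as a composite of two-vertex trees arises by contracting its edges in some order. Exchange two consecutive edges in this order. If they share no vertex at that stage, the expression is unchanged. Otherwise it changes by one relation (4). So the two-vertex trees and the relations (4) present $\mathcal O$.

*Koszul.* Let $t$ have $m\ge1$ edges. A *nest* is a proper subtree of $t$ with at least one edge. A *nesting* is a set of nests, any two of which are comparable under inclusion or vertex-disjoint. The nestings form a simplicial complex $\mathcal N_t$.

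A basis element of the bar construction of $\mathcal O$ is a formal iterated substitution of trees with at least two vertices. Those with composite $t$ correspond to the nestings of $t$. Each nest carries one odd suspension, and the differential deletes one nest. So the summand belonging to $t$ is the shifted augmented chain complex of $\mathcal N_t$.

Let $x$ be a non-negative real function on the edges of $t$ that vanishes somewhere. We claim that it has a unique expression
$$x=\sum_N\lambda_N\mathbf 1_N,\qquad\lambda_N>0,$$
with $N$ running over a nesting and $\mathbf 1_N$ the indicator function of the edges of $N$.

For existence, on each connected component of the support of $x$ subtract the minimum of $x$ on that component, and repeat. For uniqueness, note that in any such expression the maximal nests are the components of the support. Each has an edge lying in no smaller member of the nesting, since vertex-disjoint proper subtrees cannot cover all edges of a tree. Its coefficient must therefore be the minimum of $x$ on it. Subtract these terms and repeat.

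Now send each nest to the barycentre of the corresponding face of the simplex whose vertices are the edges of $t$, and extend linearly. By the claim, this is a continuous bijection from $|\mathcal N_t|$ to the boundary of that simplex. By compactness it is a homeomorphism, so $|\mathcal N_t|\cong S^{m-2}$, with $S^{-1}=\varnothing$.

The bar homology is thus concentrated on nestings with $m-1$ members. These are exactly the substitutions made entirely of two-vertex trees. The cycles in their span form the Koszul dual cooperad $\mathcal O^\perp$. So $\mathcal O^\perp\to B\mathcal O$ is a quasi-isomorphism, which is the definition of Koszulness.

*Self-dual.* By definition $\mathcal O^!=(\mathcal O^\perp)^*\otimes\Lambda$, where $\Lambda$ is the determinant operad, graded so that the generators of $\mathcal O^!$ have degree zero. For a set $S$ of inputs, $\Lambda(S)$ is the top exterior power of the sum-zero subspace of $k^S$. Composition is the wedge product of a lift of the outer factor with the inner factor.

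The operad $(\mathcal O^\perp)^*$ has an odd generator $e^*$ for each two-vertex tree $e$. Its relations are the annihilator of (4), namely
$$(t/e)^*\circ e^*+(t/e')^*\circ e'^*=0.\tag{5}$$
Let $\delta e$ be the upper endpoint of $e$ minus the lower endpoint, and put $\tilde e=e^*\otimes\delta e$. This is compatible with renumbering the vertices, and
$$\widetilde{t/e}\circ\tilde e=-\big((t/e)^*\circ e^*\big)\otimes(\delta e'\wedge\delta e).$$
Since $\delta e'\wedge\delta e=-\delta e\wedge\delta e'\neq0$, relation (5) becomes relation (4) for the generators $\tilde e$. Tensoring with $\Lambda$ preserves free operads and ideals, so these are all the relations. Hence $e\mapsto\tilde e$ defines an isomorphism $\mathcal O\cong\mathcal O^!$. ∎
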